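# Generic meet-tree expansions without freeness or stationarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb T^M$ be the generic meet-tree expansion of a strong Fraïssé limit $M$. Kaplan, Riahi and Rodríguez Fanlo proved that $\operatorname{Aut}(\mathbb T^M)$ is simple if $M$ is non-unary, has a finite language, and carries a free stationary weak independence relation. We prove simplicity for a much larger class of structures $M$. It includes the dense linear order, the generic poset, the rational Urysohn sphere, generic hypertournaments and all finite free superpositions of these. This answers their question on the generically ordered meet-tree. For the same class we determine all normal subgroups of pointwise stabilisers of finite sets, which proves their conjecture on the Rado meet-tree.

## 1. Introduction

A *meet-tree* is a meet-semilattice in which the elements below any point form a chain. A *branch* is a maximal chain. The *cones* above $a$ are the classes of the equivalence relation $x\wedge y>a$ on $\{x:x>a\}$. The Fraïssé limit $\mathbb T$ of the finite meet-trees is the unique countable dense meet-tree with no minimal element and infinitely many cones above each point.

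A *strong Fraïssé limit* is a countably infinite homogeneous relational structure $M$ whose age has strong amalgamation. Equivalently, the pointwise stabiliser of a finite set has only infinite orbits outside that set. We call $M$ *unary* if two injective tuples lie in the same orbit whenever their corresponding entries do. The *generic meet-tree expansion* $\mathbb T^M$ is the Fraïssé limit of the finite meet-trees carrying a structure from the age of $M$. Its two reducts are $\mathbb T$ and $M$ [KRR, §3].

### Previous results

**Theorem** (Kaplan, Riahi and Rodríguez Fanlo [KRR]). *Let $M$ be a non-unary strong Fraïssé limit in a finite language, with a free stationary weak independence relation. Then $\operatorname{Aut}(\mathbb T^M)$ is simple, and so is the setwise stabiliser of a branch.*

At the end of [KRR] the authors ask whether freeness can be removed, and specifically whether the group is simple for $M=(\mathbb Q,<)$. They also conjecture a description of the normal subgroups of pointwise stabilisers of finite sets when $M$ is the Rado graph.

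Much more is known about $\operatorname{Aut}(M)$ itself [GMR, MT, TZ1, TZ2, CKT, Li1, Li2]. Most recently, Bernert, Sullivan, Winkel and Yang [BSWY] treated generic hypertournaments and other structures with no stationary weak independence relation, by passing to expansions that have one. These results do not concern the subgroup $\operatorname{Aut}(\mathbb T^M)$. To my knowledge the theorem above is the best previous result on that group, and both the question and the conjecture were open.

### New results

Write $G_E$ for the pointwise stabiliser of $E$ in $G$.

**Definition.** Let $m\ge2$. A strong Fraïssé limit with automorphism group $H$ has the *$m$-chain property* if
$$H_{B_0}H_{B_1}\cdots H_{B_m}=H_E$$
whenever $B_0,\dots,B_m$ are finite and $B_{i-1}\cap B_i=E$ for $1\le i\le m$.

Every structure in the theorem of [KRR] has the 4-chain property. The generic $n$-hypertournament has the 3-chain property, although for $n\ge3$ it has no stationary weak independence relation [BSWY]. See Proposition 2.4 for these chain properties.

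Let $\mathbb Q$ be the dense linear order and $\mathbb P$ the generic poset. Let $\mathbb U$ be the Fraïssé limit of the finite metric spaces with rational distances at most 1. The *free superposition* $M_0*\dots*M_r$ of strong Fraïssé limits is the Fraïssé limit of the finite sets carrying one structure from each age, in disjoint languages. Call $M$ **admissible** if
$$M=M_0*P_1*\dots*P_r\qquad(r\ge0),$$
where $M_0$ has the $m$-chain property for some $m$ and each $P_j$ is $\mathbb Q$, $\mathbb P$ or $\mathbb U$. The structure $M_0$ may be a pure set, and its language may be infinite.

**Theorem A.** *Let $M$ be admissible. Then $G=\operatorname{Aut}(\mathbb T^M)$ is simple if and only if $M$ is not unary. In that case the setwise stabiliser of a branch is also simple.*

*Suppose moreover that no $P_j$ is $\mathbb U$, and take $m\ge4$ if some $P_j$ is $\mathbb P$. Then for every $g\ne1$, each element of $G$ is a product of $32m$ conjugates of $g^{\pm1}$.*

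In particular, the generically ordered meet-tree has a simple automorphism group, and 64 conjugates suffice. For the Rado meet-tree, 96 suffice.

For a finite meet-closed set $A$ and $a\in A$, let $\mathcal C_a$ be the set of cones above $a$ that are disjoint from $A$. Let $K_A$ be the kernel of the natural homomorphism
$$\theta_A:G_A\to\prod_{a\in A}\operatorname{Sym}(\mathcal C_a).$$

**Theorem B.** *Let $M$ be admissible and not unary, and let $A\subseteq\mathbb T^M$ be finite and meet-closed. Then $\theta_A$ is onto and $K_A$ is simple. The non-trivial normal subgroups of $G_A$ are exactly the preimages of the normal subgroups of $\prod_{a\in A}\operatorname{Sym}(\mathcal C_a)$.*

For the Rado graph this is the conjecture of [KRR]. There $A$ has to be read as meet-closed, since a set and its meet-closure have the same stabiliser.

**Theorem C.** *The group $\operatorname{Aut}(\mathbb T^M)$ is simple for every countably infinite primitive homogeneous graph or oriented graph $M$, other than the complete graph and the edgeless graph.*

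Some hypothesis must replace freeness: Remark 6.2 shows that merely deleting it from the theorem of [KRR] gives a false statement. We do not characterise all strong Fraïssé limits for which the group is simple.

The main tool is Theorem 2.2, a normal generation criterion that needs neither stationarity nor transitivity of an independence relation. Its Baire category framework is due to Lascar [La] and was developed in [MT, TZ1]. Its notion of "mover" is a two-sided form of Li's almost maximal movement [Li1].

**Conventions.** We write $g^U=\{ugu^{-1}:u\in U\}$ and $[g,h]=g^{-1}h^{-1}gh$. Juxtaposition of finite sets denotes union, and finite sets are treated as tuples where convenient. Intervals are open and non-empty. We often use Neumann's lemma: if all orbits of a group are infinite, then any finite set can be moved off any other finite set.

## 2. A normal generation criterion

Let $G\le\operatorname{Sym}(\Omega)$ with $\Omega$ countable. A sequence of finite sets $B_0,\dots,B_m$ is *flexible* over a finite set $E$ if
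$$G_{EB_0}G_{EB_1}\cdots G_{EB_m}=G_E.$$
A sequence with a flexible initial segment is flexible. A *copy* of the sequence over $E$ is a sequence of tuples $C_0,\dots,C_m$ such that, for each $i\geq1$, some $v_i\in G_E$ carries $(B_{i-1},B_i)$ to $(C_{i-1},C_i)$.

**Lemma 2.1.** *The sequence is flexible over $E$ if and only if, for every $u\in G_E$, it has a copy with $C_0=B_0$ and $C_m=uB_m$.*

*Proof.* If $u=u_0\cdots u_m$ with $u_i\in G_{EB_i}$, take $v_i=u_0\cdots u_{i-1}$. Conversely, given the copy, write
$$u=v_1(v_1^{-1}v_2)\cdots(v_{m-1}^{-1}v_m)(v_m^{-1}u).\qquad\square$$

Let $\mathcal F$ be a $G$-invariant family of finite sets such that $\emptyset\in\mathcal F$ and every finite set lies in a member of $\mathcal F$. Let $B\perp_EC$ be any $G$-invariant relation, where $E\in\mathcal F$ and $B,C$ are finite.

A *zigzag* of length $m$ over $E$ is a sequence $B_0,\dots,B_m$ with $B_i\perp_EB_j$ whenever $i$ is even and $|i-j|=1$.

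Call $g\in G$ a *mover* if, for each $k\in\{g,g^{-1}\}$, each $E\in\mathcal F$ and each finite $B$, there are $u,v\in G_E$ with
$$uB\perp_EkuB\qquad\text{and}\qquad kvB\perp_EvB.$$
Equivalently, there are $k',k''\in k^{G_E}$ with $B\perp_Ek'B$ and $k''B\perp_EB$. Conjugates of movers are movers.

**Theorem 2.2.** *Suppose that $G$ is closed and that every zigzag of length $m$ over any $E\in\mathcal F$ is flexible over $E$. If $g$ is a mover, then every element of $G$ is a product of $4m$ conjugates of $g$.*

*Proof.* **Step 1.** Let $g_1,\dots,g_m$ be movers, $E\in\mathcal F$, $V=G_E$, and let $B_0$ be a finite tuple. Successively choose $g_i'\in g_i^V$ so that the tuples $B_i=g_i'B_{i-1}$ form a zigzag over $E$. In a copy of this zigzag, $v_ig_i'v_i^{-1}$ carries $C_{i-1}$ to $C_i$. So Lemma 2.1 gives
$$g_m^V\cdots g_1^V\,B_0\ \supseteq\ V\,g_m'\cdots g_1'\,B_0. \tag{1}$$
Taking $E=\emptyset$ shows that $(g^G)^m$ is dense in $G$. Hence $(g^G)^{2m}$ is dense.

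**Step 2.** We claim that for any movers $g_1,\dots,g_{2m}$ and any finite $D$, the set
$$S=g_{2m}^{G_D}\cdots g_1^{G_D}$$
is somewhere dense.

Choose $A_0\in\mathcal F$ so large that $A_i=g_i\cdots g_1A_0$ contains $D$ for $0\le i\le 2m$. Choose $E\in\mathcal F$ containing $A_0,\dots,A_m$, and put $V=G_E\le G_D$.

For $i=m+1,\dots,2m$ in turn, pick some $u\in G_{A_{i-1}}$, and replace $g_j$ by $ug_ju^{-1}$ and $A_j$ by $uA_j$ for all $j\ge i$. Since $u\in G_D$, this does not change $S$. It preserves the conditions $D\subseteq A_j=g_jA_{j-1}$ and all data with index less than $i$. As $g_i$ is a mover, we can pick $u$ so that afterwards
$$E\perp_{A_{i-1}}g_i^{-1}E\quad(i-m\text{ odd}),\qquad g_i^{-1}E\perp_{A_{i-1}}E\quad(i-m\text{ even}).$$

Put $q_0=1$, $q_j=g_{m+j}\cdots g_{m+1}$ and $E_j=q_j^{-1}E$. By invariance, $E_0,\dots,E_m$ is a zigzag over $A_m$. Taking inverses in the definition of flexibility gives $G_{E_m}\cdots G_{E_0}\supseteq G_{A_m}$. Since $k^VV=VkV$ for every $k$, we obtain
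$$g_{2m}^V\cdots g_{m+1}^V\,V=Vg_{2m}V\cdots Vg_{m+1}V=q_mG_{E_m}\cdots G_{E_0}\supseteq q_mG_{A_m}. \tag{2}$$

Put $p=g_m\cdots g_1$, let $B_0$ be any finite tuple, and apply (1). For $i\le m$ the group $V$ fixes $A_{i-1}A_i$ pointwise, so $g_i'$ agrees with $g_i$ on $A_{i-1}$. Thus $g_m'\cdots g_1'\in G_{A_m}p$. Now (1) and (2) give
$$SB_0\supseteq q_mG_{A_m}p\,B_0.$$
The open set $q_mG_{A_m}p$ does not depend on $B_0$, so $S$ is dense in it.

**Step 3.** Consider the continuous map
$$\Phi:G^{2m}\to G,\qquad \Phi(h_1,\dots,h_{2m})=h_{2m}gh_{2m}^{-1}\cdots h_1gh_1^{-1}.$$
By Step 2, the image of each non-empty open set is somewhere dense. So preimages of closed nowhere dense sets are nowhere dense, and preimages of meagre sets are meagre.

Let $X$ be the image of $\Phi$, and let $W\subseteq G$ be open and non-empty. By Step 1 the open set $\Phi^{-1}(W)$ is non-empty, so $X\cap W$ is not meagre. The set $X$ is analytic and therefore has the Baire property. It follows that $X$ is comeagre. For any $k\in G$ we then have $X\cap kX^{-1}\ne\emptyset$, that is, $k\in XX$. $\square$

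To verify flexibility we use the following device. Call a $G_E$-invariant relation "$B$ is free from $C$" *canonical* if:

* for all finite $B,B',C$ there is $v\in G_E$ such that $B$ and $B'$ are both free from $vC$;
* if $B$ is free from $C$ and $uB$ is free from $vC$, where $u,v\in G_E$, then some element of $G_E$ agrees with $u$ on $B$ and with $v$ on $C$.

**Lemma 2.3.** *Fix a canonical relation. Suppose that each of the sequences $B_0,\dots,B_n$ and $B_{2n},\dots,B_n$ has a copy whose first term is free from its last. Then $B_0,\dots,B_{2n}$ is flexible.*

*Proof.* Given $u\in G_E$, choose $v\in G_E$ with $B_0$ and $uB_{2n}$ both free from $vB_n$. The two copies can be moved so that they run from $B_0$ to $vB_n$ and from $uB_{2n}$ to $vB_n$. Join them and apply Lemma 2.1. $\square$

**Proposition 2.4.** *Let $M_0$ be a strong Fraïssé limit and $H=\operatorname{Aut}(M_0)$.*

1. *If $M_0$ is unary, it has the 2-chain property.*
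2. *If $M_0$ has a free stationary weak independence relation, it has the 4-chain property.*
3. *Suppose that $H_B\bar c\cap H_{B'}\bar c'\neq\emptyset$ whenever $B,B'$ are finite, $\bar c'\in H_{B\cap B'}\bar c$, and $\bar c\cap B=\bar c'\cap B'=\emptyset$. Then $M_0$ has the 3-chain property.*

The hypothesis of (3) is disjoint 3-amalgamation. It holds for the Rado graph and for generic $n$-hypertournaments, because there the structure can be chosen independently on each 2-set or $n$-set.

*Proof.* Let $B_{i-1}\cap B_i=E$ for all $i$, and let $u\in H_E$.

(1) Move $B_1$ over $E$ so that $B_1\setminus E$ misses $B_0\cup uB_2$. This gives the copy required by Lemma 2.1.

(2) Independence over $E$ is canonical, by extension, monotonicity and stationarity. Freeness says that if $B$ is independent from $C$ over $D$, and $D\cap BC\subseteq E\subseteq D$, then $B$ is independent from $C$ over $E$. Move $B_2$ over $B_1$ so that $B_0$ is independent from it over $B_1$, and hence over $E$. Treat $B_4,B_3,B_2$ in the same way and apply Lemma 2.3.

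(3) Choose $w\in H_{B_0}$ with $wB_1\cap uB_3=E$. Apply the hypothesis to $w(B_2\setminus E)$ over $wB_1$ and $u(B_2\setminus E)$ over $uB_3$. This gives a copy $B_0,wB_1,C_2,uB_3$. $\square$

## 3. Three kinds of factor

For each kind of factor, with group $H$, we define a relation $\perp$ whose sufficiently long zigzags are flexible. We also prove a robust form of the mover property, which will survive superposition.

Say that $g\in H$ *displaces over $E$* if the following holds. For all finite $B\supseteq E$ and $X\supseteq E\cup gE$, there are a finite $Y\supseteq E$ and $u\in H_E$ such that $uB\cap Y=E$ and
$$vB\perp_E X\cup gvB\qquad\text{for all }v\in H_Yu. \tag{3}$$
We also require the same statement with the two sides of $\perp$ exchanged. In §3.1 the sets $E,B,X,Y$ are all required to be closed.

Let $g$ be an automorphism of a poset and $O$ a $g$-invariant subset. We say that $g$ *oscillates on $O$* if the following holds both for the order and for its reverse: for each $k\in\{g,g^{-1}\}$ and $y\in O$, there is $x<y$ in $O$ with $kx\not\le x$.

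### 3.1 Forests and linear orders

A *forest* is a disjoint union of at most countably many meet-trees $T_i$, each with a distinguished branch $\Gamma_i$. We assume that either all $T_i$ are copies of $\mathbb T$, or all are copies of $\mathbb Q$. In the second case the forest is *linear*, and all references to free cones below are to be ignored. Let $L=\prod_i\operatorname{Aut}(T_i,\Gamma_i)$.

Formally adjoin a point $\infty_i$ on top of $\Gamma_i$ and a point $-\infty_i$ below $T_i$. A *closed* set is a finite subset of the forest that is closed, within each $T_i$, under meets and under $x\mapsto x\wedge\infty_i$. Every finite set $B$ has a finite closure $\langle B\rangle$. For a closed set $E$ we use the following terms.

* The *skeleton* $S(E)$ consists of the points below or equal to a point of $E$ or some $\infty_i$.
* The *projection* $\rho_E(x)$ is the largest point of $S(E)$ below or equal to $x$. For $x\in T_i$ it equals $\max\{x\wedge e:e\in(E\cap T_i)\cup\{\infty_i\}\}$.
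* An *edge* is an interval $(e^-,e)$, where $e\in (E\cap T_i)\cup\{\infty_i\}$ and $e^-$ is the largest point of $E\cup\{-\infty_i\}$ below $e$. The edges partition $S(E)\setminus E$.
* A *free cone* is a cone above a point of $E$ that misses $S(E)$.

Every point outside $E$ lies in a free cone or projects into an edge. We record four elementary facts.

**(F1)** Two points of $(S(E)\cap T_i)\cup\{\infty_i\}$ are comparable or have their meet in $E$. Hence, for closed $X\supseteq E$ and $s\in S(X)$, we have $\rho_E(s)\in\{s\}\cup X$. Also $\rho_E=\rho_E\rho_X$.

**(F2)** We have $x\wedge y=\rho_E(x)\wedge\rho_E(y)$, unless $x$ and $y$ have the same projection and lie in the same cone above it.

**(F3)** Every closed $B\supseteq E$ is reached from $E$ by closed one-point extensions: adjoin the projection of a point, then the point. The new point of such an extension lies on an edge or in a free cone. The isomorphism type of the extension is determined by that edge, or by the base point of that cone. By back-and-forth, every isomorphism between closed sets that respects the $T_i$ extends to an element of $L$.

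**(F4)** Let $B\supseteq E$ be closed. Choose an interval $J_I\subseteq I$ for each edge $I$ meeting $B$, and $|B|$ free cones above each point of $E$. Then some $u\in L_E$ sends every point of $B\setminus E$ into a chosen cone or into some $\rho_E^{-1}(J_I)$.

For (F4), first move the points of $B$ on edges and the least point of $B$ in each free cone that it meets, and then extend by (F3). In particular, all orbits of $L_E$ outside $E$ are infinite.

Define $B\perp_EC$ to mean that no free cone meets both $B$ and $C$, and that $\rho_E(b)<\rho_E(c)$ whenever $b\in B$ and $c\in C$ project into the same edge. This is the branch independence of [KRR], taken in each tree.

**Lemma 3.1.** *Let $E$ be closed.*

1. *$B\perp_EC$ if and only if $\langle EB\rangle\perp_E\langle EC\rangle$.*
2. *If $B,C\supseteq E$ are closed and $B\perp_EC$, then $B\cap C=E$ and $B\cup C$ is closed.*
3. *Zigzags of length 2 over $E$ are flexible for $L$.*

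*Proof.* By (F1) and (F2), the sets $B$ and $\langle EB\rangle$ meet the same free cones and have the same projections on edges. This gives (1).

In the situation of (2), the definition gives $B\cap C=E$. For $b\in B$ and $c\in C$ in the same tree, (F2) gives $b\wedge c=\rho_E(b)\wedge\rho_E(c)$. This meet is $\rho_E(b)\in B$, or $\rho_E(c)\in C$, or a point of $E$. So (2) holds.

Which of these points it is depends only on the edges, or points of $E$, containing the two projections. With (1) and (F3), this gives the second condition for $\perp_E$ to be canonical. The first follows from (F4). Now apply Lemma 2.3 with $n=1$. $\square$

**Lemma 3.2.** *If $g\in L$ has no fixed point and oscillates on each $\Gamma_i$, then $g$ displaces over every closed $E$. Moreover, in (3) and in its mirror image, $X\cup gvB$ can be required to be closed.*

*Proof.* The map $g$ has no finite cycle, since the meet of a finite cycle would be fixed. Edges below are edges of $E$.

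*Choice of cones.* Choose $|B|$ cones above each $e\in E$ so that every chosen cone $Q$ and its image $gQ$ are free for $X$, and no such image is itself chosen. This can be done one cone at a time. Only finitely many cones are excluded at each step, and $gQ\ne Q$ because $ge\ne e$.

*Choice of intervals.* For each edge $I$ meeting $B$ we choose an interval $J_I$, with both endpoints in $I$, such that
$$gJ_I\cap X=\emptyset\qquad\text{and}\qquad J_I<I\cap\Big(X\cup\bigcup_{I'}gJ_{I'}\Big). \tag{4}$$
We take the endpoints in a non-empty initial segment $I^*$ of $I$ that misses $X\cup g^{-1}X$. Then only the conditions $J_I<I\cap gJ_{I'}$ remain.

Write $I'\to I$ if $g$ maps the lower end of $I'$ to the lower end of $I$. Suppose that $s\in I\cap g(I'^*)$. The lower end of $gI'$ is then the largest point of $X\cup\{-\infty_i\}$ below $s$. So either $I'\to I$, or this lower end lies in $X\cap I$, in which case $I^*<g(I'^*)$. Thus only pairs with $I'\to I$ impose a condition.

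An edge with lower end $-\infty_i$ is related only to itself. For such an edge, use oscillation to choose $x<gx$, both in $I^*$, and put $J_I=(x,gx)$. On the remaining finitely many edges the relation $\to$ is acyclic. Treat them in an order compatible with $\to$, each time choosing $J_I$ low enough. This gives (4).

*Verification.* Take $u$ from (F4). Let $Y$ consist of $E$, the endpoints of the $J_I$, and one point in each chosen cone that lies below all points of $uB$ in that cone. Then $Y$ is closed and $uB\cap Y=E$. Every $v\in L_Yu$ still satisfies the conclusion of (F4).

Let $w\in gvB\setminus gE$. There are two cases.

* The point $w$ lies in the image of a chosen cone. Then $\rho_X(w)=\rho_{gE}(w)\in gE$.
* We have $\rho_{gE}(w)\in gJ_I$ for some $I$. This projection is not in $X$, so (F1) again gives $\rho_X(w)=\rho_{gE}(w)$.

In both cases $\rho_X(w)\in gvB$. By (F1) and (F2), $X\cup gvB$ is therefore closed. The two cases also show that this set misses the chosen cones. By (F1), its projection under $\rho_E$ lies in $X\cup\bigcup_I gJ_I$. So (4) gives (3).

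For the mirror image, reverse the inequality in (4), and use final segments and upper ends. For an edge with upper end $\infty_i$, choose $gx<x$ in $I^*$ and put $J_I=(gx,x)$. The rest is unchanged. $\square$

### 3.2 The generic poset

In $\mathbb P$, let $B\perp_EC$ mean that whenever $c\le b$ with $b\in B$ and $c\in C$, there is $e\in E$ with $c\le e\le b$. Say that $B$ is *free* from $C$ over $E$ if both $B\perp_EC$ and $C\perp_EB$ hold. This is the usual amalgam of posets, and it is canonical.

**Lemma 3.3.** *Zigzags of length 4 are flexible for $\operatorname{Aut}(\mathbb P)$.*

*Proof.* We may assume that all $B_i$ contain $E$. Move $B_2$ over $B_1$ so that it is free from $B_0$ over $B_1$. Any comparability between $B_0$ and $B_2$ now passes through $B_1$. It then passes through $E$, because $B_0\perp_EB_1$ and $B_2\perp_EB_1$. Treat $B_4,B_3,B_2$ in the same way and apply Lemma 2.3. $\square$

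**Lemma 3.4.** *Let $A^*\subseteq\mathbb P$ be finite. Suppose that $g\in\operatorname{Aut}(\mathbb P)_{A^*}$ oscillates on every orbit of $\operatorname{Aut}(\mathbb P)_{A^*}$ outside $A^*$. Then $g$ displaces over every finite $E\supseteq A^*$.*

*Proof.* By order reversal it suffices to prove (3). Enlarge $X$ to contain $g^{-1}E$, and write $B\setminus E=\{b_1,\dots,b_n\}$. We choose points $z_1,\dots,z_n$ in turn. Put $X_i=X\cup\{z_l,gz_l,g^{-1}z_l:l<i\}$. We require that $z_i\notin X_i$ and:

* **(a)** for $x\in X_i$, $z_i<x$ if and only if $b_i<e\le x$ for some $e\in E$;
* **(b)** for $x\in X_i$, $x<z_i$ if and only if $x\le a<b_i$ for some $a\in A^*$;
* **(c)** $gz_i\not\le z_i$.

Conditions (a) and (b) describe a one-point extension of the poset $X_i$. Let $y$ realise it. By oscillation there is $t<y$ in the orbit of $y$ over $A^*$ with $gt\not\le t$. Let $z_i$ have the type of $y$ over $X_i\cup\{t\}$ and be free from $gt$ over this set.

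If $gz_i\le z_i$, then $gt\le z_i$, so $gt\le x\le z_i$ for some $x\in X_i\cup\{t\}$. Here $x\ne t$. By (b), $gt\le a<y$ for some $a\in A^*$, and hence $t\le a<y$. This is impossible, since $t$ and $y$ have the same type over $A^*$. So (c) holds.

Let $Z=\{z_1,\dots,z_n\}$. Write $x\preceq y$ if $E_{\le x}\subseteq E_{\le y}$ and $E_{\ge x}\supseteq E_{\ge y}$, where $E_{\le x}=\{e\in E:e\le x\}$ and $E_{\ge x}$ is defined dually. Amalgamate $B$ and $EZ$ disjointly over $E$ as follows. For $z\in Z$ and $b\in B\setminus E$, put $z<b$ if $z\preceq b$, and put $b<z$ if $b<e<z$ for some $e\in E$.

This is a partial order. Indeed, all its relations are contained in $\preceq$, so a chain passing through $e\in E$ has its ends below and above $e$. A chain that does not pass through $E$ crosses between the two sides at most once, from $Z$ to $B$.

By (a) and (b), $z_i\preceq b_i$. So we can move $B$ over $E$ to arrange that $z_i<b_i$ for all $i$ and $B\cap Z=\emptyset$. Move it further, over $EZ$, to make it free from $Y=X_{n+1}$ over $EZ$. These properties are preserved by the stabiliser of $Y$. It remains to deduce from them that $B\perp_EX\cup gB$.

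Suppose that $x\le b$ with $x\in X$ and $b\in B$. Then $x\le w\le b$ for some $w\in EZ$, and by (b) we can take $w\in E$. So $B\perp_EX$.

Suppose that $gb_i\le b$ with $b\in B$. Then $gz_i\le w\le b$ for some $w\in EZ$, and $w\ne z_i$ by (c). If $w=z_l$ with $l>i$, then (b) for $z_l$ lets us replace $w$ by a point of $A^*$. So we may assume that $g^{-1}w\in X_i$. By (a), $b_i<e\le g^{-1}w$ for some $e\in E$. Hence $gb_i<ge\le b$. As $ge\in X$, some point of $E$ lies between $ge$ and $b$. $\square$

### 3.3 The Urysohn sphere

In $\mathbb U$ put
$$d_E(b,c)=\min\big(\{1\}\cup\{d(b,e)+d(e,c):e\in E\}\big).$$
Say that $B$ is *free* from $C$ over $E$ if $d=d_E$ on $B\times C$. This relation is canonical. Fix a rational $\varepsilon\in(0,\frac12]$, and let $B\perp_EC$ mean that $d\ge\min(\varepsilon,d_E)$ on $B\times C$. This relation is symmetric.

**Lemma 3.5.** *Zigzags of length $2\lceil1/\varepsilon\rceil$ are flexible. An automorphism $g$ that moves some point $x_0$ by at least $\varepsilon$ displaces over every finite $E$.*

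*Proof.* Let $n=\lceil1/\varepsilon\rceil$, and assume that all terms of the zigzag contain $E$. Take a copy of $B_0,\dots,B_n$ in which each term is free from all earlier terms over its predecessor. A distance less than 1 between its first and last terms is a sum $\sum_{i=1}^n d(b_{i-1},b_i)$, with $b_i$ in the $i$th term. Some summand is less than $\varepsilon$, and so is realised by a path through $E$. Thus the first and last terms are free over $E$. The same holds for the other half of the zigzag, so Lemma 2.3 applies.

For displacement, note that any rational 1-Lipschitz function $F$ from a finite set $Z$ to $[1-\varepsilon,1]$ is the distance function of some point $w$. We claim that $w$ can be chosen with $d(w,gw)\ge\varepsilon$.

There are infinitely many points $x$, pairwise at distance 1, with $d(x,x_0)=1$ and $d(x,gx_0)=1-\varepsilon$. Each satisfies
$$d(x,gx)\ge d(gx,gx_0)-d(x,gx_0)=\varepsilon.$$
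One of them is at distance at least $\varepsilon$ from $Z\cup g^{-1}Z$. For this $x$, extend $F$ by $F(x)=1$ and $F(gx)=1-\varepsilon$. The extension is still 1-Lipschitz, and the same estimate proves the claim.

Now enlarge $X$ to contain $g^{-1}E$, and move $B$ so that it is free from $X$ over $E$. For $b\in B\setminus E$ put $F_b(y)=1-\min(\varepsilon,d_E(b,y))$. Successively choose points $w_b$ with $d(w_b,gw_b)\ge\varepsilon$ that realise $F_b$ on $X$ and on all earlier points $w_{b'},g^{\pm1}w_{b'}$. The points of $W=\{w_b,g^{-1}w_b:b\in B\setminus E\}$ are pairwise at least $\varepsilon$ apart.

Take a copy $uB$ of $B$ over $E$ such that, for $c\in B$,
$$d(uc,w_b)=1-\min(\varepsilon,d(b,c)),\qquad d(uc,g^{-1}w_b)=F_b(gc).$$
These prescriptions are correct for $c\in E$, are 1-Lipschitz in $c$, and take values in $[1-\varepsilon,1]$. So all triangle inequalities hold, and the copy exists.

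Put $Y=EW$. Let $v\in\operatorname{Aut}(\mathbb U)_Yu$, $x\in X$ and $c\in B$. Comparing distances to $w_b$ gives
$$d(vb,x)\ge\min(\varepsilon,d_E(b,x)),\qquad d(vb,gvc)\ge\min(\varepsilon,d_E(b,gc)).$$
Here $d_E(b,x)=d_E(vb,x)$. Also $d_E(b,gc)\ge d_E(vb,gvc)$, because $B$ is free from $g^{-1}E$ over $E$. This proves (3). $\square$

## 4. Back-and-forth in $\mathbb T^M$

In this section $M$ is any strong Fraïssé limit, $H=\operatorname{Aut}(M)$ and $G=\operatorname{Aut}(\mathbb T^M)=\operatorname{Aut}(\mathbb T)\cap H$. We use only the following consequence of the extension property of $\mathbb T^M$.

**(D)** For every finite $E$, each orbit of $H_E$ outside $E$ meets each interval of $\mathbb T$.

Fix a finite meet-closed $A$, and put $\Omega=\mathbb T\setminus A$ and $K=K_A$. If $A=\emptyset$, the only *component* of $\Omega$ is $\mathbb T$, and $K=G$. Otherwise, define $\rho_A$, edges and free cones as in §3.1, but without a distinguished branch. The *components* are then the free cones and the sets $\rho_A^{-1}(I)$, where $I$ is an edge. Each component is a convex copy of $\mathbb T$, and $I$ is a branch of $\rho_A^{-1}(I)$.

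By (F1) and (F2), a permutation fixing $A$ pointwise is an automorphism of $\mathbb T$ exactly when:

* it restricts to an automorphism of each $(\rho_A^{-1}(I),I)$; and
* it maps each free cone isomorphically onto a free cone above the same point.

So $K$ is the subgroup of $G_A$ preserving every component.

A *branch system* $\Gamma$ is a choice of one branch in each component, with $I$ chosen in $\rho_A^{-1}(I)$. It makes $\Omega$ into a forest, with group $L$. Let $K^\Gamma$ be the subgroup of $K$ preserving $\Gamma$.

Let $\Gamma,\Gamma'$ be branch systems, and let $\sigma\in\prod_a\operatorname{Sym}(\mathcal C_a)$, regarded as a permutation of the components. A *partial isomorphism* is an isomorphism $\varphi$ from a $\Gamma$-closed set to a $\Gamma'$-closed set such that $\varphi$ moves components according to $\sigma$ and $\varphi\cup\mathrm{id}_A$ preserves the relations of $M$.

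**Lemma 4.1.**

1. *Let $\varphi$ be a partial isomorphism, and let $\operatorname{dom}\varphi\cup\{x\}$ be a closed one-point extension. There is an interval, every subinterval of which contains a point $y$ such that $\varphi\cup\{x\mapsto y\}$ is a partial isomorphism.*
2. *Every partial isomorphism extends to an element of $G_A$ that induces $\sigma$ and carries $\Gamma$ to $\Gamma'$. In particular, $\theta_A$ is onto and the groups $K^\Gamma$ are conjugate in $K$.*
3. *If $E$ is closed and $\bar x,\bar y$ are injective tuples of equal length from $\Omega\setminus E$, then $L_E\bar x\cap H_{AE}\bar y\ne\emptyset$.*

*Proof.* By (F3), the images of $x$ allowed by the forest include an interval. Those allowed by $M$ form an infinite orbit of a stabiliser of a finite set. So (D) gives (1), and (2) follows by back-and-forth.

For (3), extend and reorder both tuples so that each initial segment of $\bar x$, together with $E$, is closed. Then choose the entries of the common tuple one at a time, as in (1). $\square$

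From now on, partial isomorphisms have $\Gamma'=\Gamma$ and $\sigma=1$. *Fixed-point-free* means without fixed points in $\Omega$.

We need a simple observation.

**(M)** If a tree automorphism $g$ moves $x$, then it moves every point of some interval $(x',x)$.

Indeed, after replacing $g$ by $g^{-1}$ if necessary, we have $x\not\le gx$. For $y\in(x\wedge gx,x)$ we then have $gy<gx$ but $y\not\le gx$.

For $g\in G_A$, call a partial isomorphism $\varphi$ *$g$-good* if $\varphi(gx)\ne g\varphi(x)$ whenever $x,gx\in\operatorname{dom}\varphi$. The inverse of a $g$-good map is $g$-good.

**Lemma 4.2.**

1. *Suppose that $g\in G_A$ fixes no interval pointwise. Then a $g$-good map has $g$-good extensions with any given point of $\Omega$ in the domain and the range. Hence $[g,h]$ is fixed-point-free for some $h\in K^\Gamma$.*
2. *Every $k\in K$ is a product of two fixed-point-free elements of $K$.*
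3. *Every fixed-point-free $k\in K$ preserves some branch system.*

*Proof.* (1) In a one-point extension $x\mapsto y$, goodness excludes finitely many values of $y$. If $gx=x$, it also requires $gy\ne y$. By (M), every interval has a subinterval without fixed points of $g$, so Lemma 4.1(1) supplies $y$. Back-and-forth now gives $h$ with $hgx\ne ghx$ for all $x\in\Omega$.

(2) By back-and-forth, construct $h\in K^\Gamma$ with $hx\notin\{x,kx\}$ for all $x\in\Omega$. Then $k=h(h^{-1}k)$.

(3) This is the branch-or-fan argument of [KRR, §4]. In a given component, take a maximal $k$-invariant chain $\Delta$. It is downward closed. If it is not a branch, it has an upper bound $b$. Then $c=b\wedge kb$ is an upper bound too. The points $c$ and $kc$ are comparable, since both are at most $kb$. So $\Delta\cup\{k^nc:n\in\mathbb Z\}$ is an invariant chain. Maximality gives $c=\max\Delta$, so $kc=c$, a contradiction. $\square$

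## 5. The main argument

Keep the notation of §4, and assume the following throughout this section.

**(H)** For some $A_0\subseteq A$, the group $H_{A_0}$ acts on $M\setminus A_0$ as the automorphism group of a non-unary admissible structure $M^*=M_0*P_1*\dots*P_r$.

Theorems A and B use only $A_0=\emptyset$. Put $A^*=A\setminus A_0$. Let $H^0,H^1,\dots,H^r$ be the pointwise stabilisers of $A^*$ in $\operatorname{Aut}(M_0),\operatorname{Aut}(P_1),\dots,\operatorname{Aut}(P_r)$, acting on $\Omega$. For a branch system $\Gamma$ we have
$$K^\Gamma=L\cap H^0\cap\dots\cap H^r.$$
Call the groups on the right the *factors*. "Closed" refers to the forest defined by $\Gamma$. The factors have two properties.

**(S1)** If a map on a closed set extends to an element of each factor, then it extends to an element of $K^\Gamma$.

**(S2)** For each factor, take a finite set $Y\subseteq\Omega$ (closed, in the case of $L$) and an orbit of the stabiliser of $Y$ on injective $n$-tuples from $\Omega\setminus Y$. The sets $Y$ may differ between factors. Then these orbits have a common element, which can be taken to miss any given finite set.

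Property (S1) is Lemma 4.1(2). For (S2), use Neumann's lemma to pass to suborbits over one large closed set. The orbits for $H^0,\dots,H^r$ then meet by the definition of free superposition, and Lemma 4.1(3) deals with $L$.

The first half of the next proof follows [KRR, §5].

**Lemma 5.1.** *A non-trivial $g\in G_A$ fixes no interval pointwise.*

*Proof.* Let $H^*=\operatorname{Aut}(M^*)$. Write $x\sim y$ if $y\in H^*_Bx$ for every finite $B$ containing neither point. This invariant relation is an equivalence relation. For transitivity, given distinct $x\sim y\sim z$ and a set $B$, first move $y$ off $B$ while fixing $x$ and $z$.

Suppose that $g$ fixes an interval $I$ pointwise. By (D), any finite tuple missing $x$ and $gx$ can be moved into $I$ by an element of $H^*$ fixing $x$ and $gx$. It follows that $x\sim gx$ for all $x$. By (M) and (D), each $H^*$-orbit $O$ contains a point $x$ with $gx\ne x$.

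In $\mathbb Q$, $\mathbb P$ and $\mathbb U$, any two points are distinguished by a third. So $r=0$. Apply the chain property to $\{x\},\{gx\},\{x\},\dots$ over $\emptyset$. It shows that $H^*_x$ and $H^*_{gx}$ generate $H^*$. Both subgroups preserve the $\sim$-class of $x$, so this class is $O$.

Thus $H^*_B$ is transitive on $O\setminus B$ for every orbit $O$ and every finite $B$. By induction on the length of tuples, $M^*$ is unary. This contradicts (H). $\square$

Call $f\in K^\Gamma$ *oscillating* if it oscillates on each branch $\Gamma_i$ and, whenever $P_j$ is $\mathbb Q$ or $\mathbb P$, on each $H^j$-orbit in $\Omega$ with the order of $P_j$.

**Lemma 5.2.** *If $g\in K^\Gamma$ is fixed-point-free, then $[g,h]$ is fixed-point-free and oscillating for some $h\in K^\Gamma$.*

*Proof.* Let $O$ be one of the countably many sets just listed, with either direction of its order. If $O=\Gamma_i$, put $P=\Delta=\Gamma_i$. Otherwise put $P=P_j$, let $\Delta$ be any $\Gamma_i$, and regard partial isomorphisms as extended by the identity on $A^*$. In both cases $O$ is convex in $P$, is downward directed, and has no minimal element. Adjoining points of $\Delta$ to a closed set keeps it closed.

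So (S2) gives the following principle.

> (†) Let $\varphi$ be $g$-good and $x\in\Delta\setminus\operatorname{dom}\varphi$. Let $Y\subseteq P$ be finite and contain $P\cap\operatorname{ran}\varphi$. Suppose that $y\in P\setminus Y$ and that $\varphi\cup\{x\mapsto y\}$ restricts to a partial order isomorphism of $P$. Then $\varphi\cup\{x\mapsto y'\}$ is $g$-good for some $y'\in P$ with the order type of $y$ over $Y$.

*Claim.* Let $\varphi$ be $g$-good and $y_0\in O$. There are $x<y_0$ in $O$ and a $g$-good extension $\psi$ of $\varphi$ with $g\psi(x)\not\le\psi(gx)$. The same holds with $\psi(gx)\not\le g\psi(x)$.

For $f=[g,h]$ with $h\supseteq\psi$, these conditions say that $fx\not\le x$ and $f^{-1}x\not\le x$ respectively. So the lemma follows by interleaving countably many applications of the claim with the back-and-forth of Lemma 4.2(1).

To prove the claim, let $Z=P\cap(\operatorname{dom}\varphi\cup\operatorname{ran}\varphi)$. Call $w\in O\setminus Z$ *low* if, for every $c\in Z$:

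* $w<c$ exactly when some point of $O$ is below $c$;
* $c<w$ exactly when $c$ is below all of $O$.

All sufficiently small points of $O$ are low. No point of $Z$ lies between two low points. The conditions on $c$ are preserved by $\varphi$, so extending $\varphi$ by a map from one low point to another preserves the order of $P$. Choose $y_1\le y_0$ in $O$ such that $w$ and $gw$ are low for all $w<y_1$ in $O$.

Take $t<y_1$ in $O$. As $gt\ne t$, we have $kt\not\le t$ for some $k\in\{g,g^{-1}\}$. Put
$$W=\{w\in P:t<w<y_1,\ kt\not\le w\}\subseteq O.$$
This set is non-empty: extend the finite poset $\{t,kt,y_1\}$ by a new point immediately above $t$. By (D) it meets $\Delta$. Every $w\in W$ satisfies $kw\not\le w$, because $kt<kw$.

Choose $x\in W\cap\Delta$. Apply (†) to the candidate $x\mapsto x$ with $Y=Z\cup\{t,kt,y_1\}$. This gives a $g$-good extension $\varphi'=\varphi\cup\{x\mapsto y\}$ with $y\in W$.

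Let $R=P\cap\operatorname{ran}\varphi'$. Then $gx\in\Delta\setminus\operatorname{dom}\varphi'$ and $gy\notin R$. In a dense chain, and also in $\mathbb P$, the order type over $R$ prescribed for the image of $gx$ has a realisation $z$ such that $gy\le z$ only if $gy<c<z$ for some $c\in R$. By (†) we may assume that $\psi=\varphi'\cup\{gx\mapsto z\}$ is $g$-good.

Suppose that $gy\le z$. Both points have the type of a low point over $R\setminus\{y\}$, so $c=y$. Thus $gy<y$ and $x<gx$. The first inequality is impossible if $k=g$, and the second is impossible if $k=g^{-1}$.

For the other half of the claim, choose $z$ so that $z\le gy$ only if $z<c<gy$ for some $c\in R$. Then $z\le gy$ would give $gx<x$ and $y<gy$, which is again impossible. $\square$

Now fix a fixed-point-free oscillating $f\in K^\Gamma$. For closed $E$, give each factor a relation $\perp_E$ as follows.

* For $L$, use the forest relation.
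* For $H^0$, use $B\cap C\subseteq E$.
* If $P_j=\mathbb Q$, use the relation of the linear forest formed by the intervals into which $A^*$ cuts $P_j$.
* If $P_j$ is $\mathbb P$ or $\mathbb U$, use the relation of §3.2 or §3.3 over $E\cup A^*$. For $\mathbb U$, choose $\varepsilon$ so that $f$ moves some point by at least $\varepsilon$.

By the chain property and Lemmas 3.1, 3.3 and 3.5, there is $m$ such that zigzags of length $m$ are flexible in every factor. If no $P_j$ is $\mathbb U$, we can take $m$ as in Theorem A.

**Proposition 5.3.** *Every element of $K^\Gamma$ is a product of $4m$ conjugates of $f$ in $K^\Gamma$.*

*Proof.* We apply Theorem 2.2 to the closed group $K^\Gamma$, with $\mathcal F$ the family of closed sets. Define $B\perp_EC$ to mean that $\langle EB\rangle$ and $\langle EC\rangle$ are related in every factor.

*Zigzags of length $m$ are flexible.* We may assume that the terms $B_i$ are closed and contain $E$. Let $u\in K^\Gamma_E$. In each factor there is a copy $C_0,\dots,C_m$ with $C_0=B_0$ and $C_m=uB_m$.

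For $0<i<m$, the set $C_i\setminus E$ misses $C_{i-1}C_{i+1}$. In the factor $L$ it even misses $\langle C_{i-1}C_{i+1}\rangle$. This follows from Lemma 3.1, because the two neighbours stand on the same side of $\perp$ relative to $C_i$.

So Neumann's lemma lets us move the inner terms one at a time, each over its neighbours. In this way we make the sets $C_i\setminus E$, for $0<i<m$, pairwise disjoint and disjoint from $\langle C_0C_m\rangle$.

Apply (S2) over $\langle C_0C_m\rangle$ to the concatenation of these sets. We obtain a single sequence from $B_0$ to $uB_m$ that is a copy in every factor. Each union $B_{i-1}B_i$ is closed by Lemma 3.1. By (S1), the sequence is therefore a copy for $K^\Gamma$.

*The element $f$ is a mover.* Let $B\supseteq E$ be closed and put $X=\langle E\cup fE\rangle$. For every factor other than $H^0$, Lemma 3.2, 3.4 or 3.5 provides data $Y,u$ as in (3). For $H^0$ take $Y=E$ and $u=1$.

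By (S2) and (S1), there is $v\in K^\Gamma_E$ whose restriction to $B$ is, in each factor, one of those allowed in (3). The set $X\cup fvB$ is closed, so it equals $\langle E\cup fvB\rangle$. The relation for $H^0$ follows from the relation for $L$ by Lemma 3.1(2). Hence $vB\perp_EfvB$. The same argument applies to the mirror image and to $f^{-1}$. $\square$

**Theorem 5.4.** *Assume* (H), *and let $1\ne g\in G_A$. Then, for some $m$, every element of $K$ is a product of $32m$ conjugates of $g^{\pm1}$ by elements of $K$. If no $P_j$ is $\mathbb U$, then $m$ can be taken as in Theorem A. Moreover, each $K^\Gamma$ is simple.*

*Proof.* By Lemmas 5.1 and 4.2(1), there is $h\in K$ such that $g_1=[g,h]$ is fixed-point-free. Since $K$ is normal in $G_A$, we have $g_1\in K$. By Lemma 4.2(3), $g_1\in K^\Gamma$ for some $\Gamma$.

Lemma 5.2 gives a fixed-point-free oscillating element $f=[g_1,h']$, which is a product of four conjugates of $g^{\pm1}$. By Proposition 5.3, every element of $K^\Gamma$ is a product of $16m$ such conjugates. By Lemma 4.1(2), the same holds for every $K^{\Gamma'}$. By Lemma 4.2(2) and (3), every element of $K$ is a product of two elements of such groups.

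If $g$ lies in a given $K^\Gamma$, we can take $h\in K^\Gamma$ and work inside that group throughout. So $K^\Gamma$ is simple. $\square$

## 6. Proofs of the main theorems

**Proof of Theorem A.** If $M$ is not unary, apply Theorem 5.4 with $A=\emptyset$.

Suppose that $M$ is unary, so that every permutation preserving its orbits is an automorphism. Any two rays $\{x:x<b\}$ of the tree intersect in a ray. So the elements of $G$ that fix some ray pointwise form a normal subgroup $N$.

By Lemma 4.2(2), there is $k\in K_{\{a\}}$ whose only fixed point is $a$. Then $k\notin N$. The map that agrees with $k$ on one cone above $a$, and is the identity elsewhere, is a non-trivial element of $N$. So $G$ is not simple. $\square$

**Proof of Theorem B.** The map $\theta_A$ is onto by Lemma 4.1(2), and $K_A\ne1$ by Lemma 4.2(2). By Theorem 5.4, $K_A$ is simple and lies in every non-trivial normal subgroup of $G_A$. The description of the normal subgroups follows. $\square$

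For Theorem C we pass from a point stabiliser to the whole group, in the spirit of [BSWY].

**Proposition 6.1.** *Let $M$ be a primitive strong Fraïssé limit. Suppose that $\operatorname{Aut}(M)_a$ acts on $M\setminus\{a\}$ as the automorphism group of a non-unary admissible structure. Then $G=\operatorname{Aut}(\mathbb T^M)$ is simple.*

*Proof.* Let $N$ be a normal subgroup containing some $g\ne1$, and let $a$ be any point.

By (M), $g$ moves every point of some interval $(b',b)$. Let $D$ be the meet-closure of $\{a,ga,gb\}$, and choose $x\in(b',b)\setminus D$. Since $gx<gb$, the set $D\cup\{gx\}$ is meet-closed. It does not contain $x$. By Lemma 4.2(2), some $h\in G$ fixes it pointwise and moves $x$. Then $[g,h]$ is a non-trivial element of $N\cap G_a$. Theorem 5.4, with $A=A_0=\{a\}$, gives $K_{\{a\}}\le N$. This holds for every $a$.

Take $a'<a$. By surjectivity of $\theta_{\{a',a\}}$, every permutation of the cones above $a$ is induced by an element of $G_a\cap K_{\{a'\}}$. Hence $G_a\subseteq K_{\{a'\}}K_{\{a\}}\subseteq N$.

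It remains to show that $N$ is transitive. Call distinct points $x,y$ *linked* if $y\in\operatorname{Aut}(M)_c\,x$ for some $c\notin\{x,y\}$. Linked pairs exist, so by primitivity they form a connected graph. By (D), the witness $c$ can be taken below $x\wedge y$. Then $(c,x)\mapsto(c,y)$ is an isomorphism between substructures of $\mathbb T^M$, so $y\in G_cx\subseteq Nx$. Thus $N$ is transitive and contains $G_a$, so $N=G$. $\square$

**Proof of Theorem C.** By the classifications of Lachlan and Woodrow [LW] and Cherlin [Ch], $M$ is one of the following, up to complementation of graphs:

1. a non-unary free amalgamation structure;
2. the generic oriented graph with no independent set of size $n$, for some $n\ge2$;
3. $\mathbb Q$ or $\mathbb P$;
4. one of the circular oriented graphs $S(2)$ and $S(3)$, or the twisted poset $\mathbb P(3)$.

The structures in (1) and (2) have free stationary weak independence relations. In (2), one amalgamates by directing all new arcs from the left side to the right side. So Theorem A covers (1)–(3).

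The structure $S(n)$ lives on a countable dense subset of the circle in which no two points differ by a multiple of $2\pi/n$. Its relations record which of the $n$ sectors of angle $2\pi/n$ contains the angle from one point to another. Fix a point $a$, and write the angle from $a$ to $x$ as $\frac{2\pi}n(c(x)+t(x))$, with $c(x)\in\{0,\dots,n-1\}$ and $0<t(x)<1$. Over $a$, the structure is interdefinable with the dense linear order given by $t$ together with the $n$ dense colours given by $c$.

Cherlin constructs $\mathbb P(3)$ from the generic 3-coloured poset. He shifts the relations according to the colours, and adds one point whose relations record the colours [Ch]. Over that point, $\mathbb P(3)$ is therefore interdefinable with the generic 3-coloured poset.

So in case (4) the point stabiliser acts as $\operatorname{Aut}(M_0*\mathbb Q)$ or $\operatorname{Aut}(M_0*\mathbb P)$, with $M_0$ unary. In particular $M$ is a strong Fraïssé limit, and Proposition 6.1 applies. $\square$

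**Remark 6.2.** Let $M$ be an equivalence relation with infinitely many classes, all infinite. It is a non-unary strong Fraïssé limit in a finite language. It has a stationary independence relation, given by amalgamating without identifying any new classes.

Naming all the classes gives a unary structure $M'$. The tree of $\mathbb T^M$ still satisfies (D) with respect to $M'$, so §4 applies to $M'$. The proof of Theorem A then gives two automorphisms of $\mathbb T^M$: a non-trivial one that fixes a ray pointwise, and one that fixes no ray pointwise. Hence $\operatorname{Aut}(\mathbb T^M)$ is not simple. So freeness cannot simply be deleted from the theorem of [KRR].
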